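\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\advance\oddsidemargin by -1cm
\advance\evensidemargin by -1cm
\advance\textwidth by 2cm

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\tf}{\mathfrak t}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CT}{C^\infty_c}
\newcommand{\eklm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singular equivariant asymptotics without desingularization]
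{Singular equivariant asymptotics without desingularization. The momentum map of a cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act isometrically on a Riemannian manifold $M$. We give a short proof of Ramacher's asymptotic formula for oscillatory integrals whose phase is the momentum map of $T^\ast M$. The resolution of singularities in the original proof is replaced by Fourier inversion in each cotangent space and one volume estimate on $M$. The remainder obtained contains at most one logarithm, whatever the number of isotropy types. We also recover the associated residue formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with Lie algebra $\g$, acting by isometries on a connected Riemannian manifold $M$. The lifted action on ${\bf X}=T^\ast M$ is Hamiltonian, with momentum map $\J:T^\ast M\to\g^\ast$. We are concerned with the integrals
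\begin{equation}\label{eq:I}
I(\mu)=\int_{T^\ast M}\int_\g e^{i\psi(\eta,X)/\mu}\,a(\eta,X)\,dX\,d\eta,
\qquad \psi(\eta,X)=\J(\eta)(X),\qquad \mu\to0^+,
\end{equation}
where $a\in\CT(T^\ast M\times\g)$, $d\eta$ is the Liouville measure, and $dX$ comes from an $\Ad(G)$-invariant inner product. Integrals of this type appear in the work of Witten \cite{W} and Jeffrey--Kirwan \cite{JK}, where they link equivariant cohomology to the cohomology of the reduced space ${\bf X}_{red}=\J^{-1}(0)/G$. If $0$ is a regular value of $\J$, they can be expanded by the method of stationary phase. If the dimension of the orbits varies, the critical set of $\psi$ is singular, and that method does not apply directly.

Singular quotients of projective varieties were treated by Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW}. For cotangent bundles, Ramacher \cite[Theorem 6]{R} proved that
\begin{equation}\label{eq:R}
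I(\mu)=(2\pi\mu)^\kappa L_0+O\big(\mu^{\kappa+1}|\log\mu|^{\Lambda-1}\big).
\end{equation}
Here $\kappa$ is the dimension of a principal orbit in $M$, $\Lambda$ is the largest number of elements in a chain of isotropy types, and $L_0$ is the usual stationary phase coefficient, integrated over the regular part of the critical set. His proof develops the method of \cite{CR,R2}. It performs a sequence of blow-ups for each chain of isotropy types, shows that the weak transforms of $\psi$ have clean critical sets, and applies stationary phase uniformly in the exceptional parameters. For circle actions on arbitrary symplectic manifolds, K\"uster and Ramacher \cite{KR} later obtained a complete expansion without blow-ups, from a local normal form, a Fourier transform on the Lie algebra, and Taylor's formula. For general $G$, we know of no proof of \eqref{eq:R} other than by desingularization.

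In this paper, we prove \eqref{eq:R} by integrating over $M$ last. Over a fixed point $x\in M$ the phase is the bilinear form $\eklm{\xi,A_xX}$, where $A_x:\g\to T_xM$ is the infinitesimal action. Let $V(x)$ be the product of the non-zero singular values of $A_x$, and $s(x)$ the smallest of them, truncated at $1$. Fourier inversion evaluates the integral over the fiber up to an error
\[
O\big(\mu^\kappa\,V(x)^{-1}\min(1,\mu/s(x))\big).
\]
It then suffices to know that, locally, the set $\{s\le t\}$ has measure $O(t)$ with respect to $dx/V(x)$. This follows by induction on $\dim M$, using polar coordinates in a slice. These two steps, carried out in Sections \ref{sec:fiber} and \ref{sec:vol}, are the whole of the asymptotic analysis. Section \ref{sec:crit} only rewrites the leading coefficient in the form given in \cite{R}. The outcome, Theorem \ref{thm:main}, is \eqref{eq:R} with the exponent $\Lambda-1$ lowered to $\min(\Lambda-1,1)$. In Section \ref{sec:res} we deduce the residue formula \cite[Theorem 7]{R}, and observe that under its hypotheses both sides vanish if $G$ is non-trivial.

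The individual tools are classical. The computation in the fiber is the standard treatment of a quadratic phase by the Fourier transform \cite[Section 7.7]{H}, with the dependence on the matrix kept explicit. Induction through the unit sphere of a slice is a familiar device for compact transformation groups \cite{B}, and it also organizes the blow-ups in \cite{R}. The volume of the orbit space, which is the total mass of $dx/V(x)$ up to a constant, goes back in equivariant asymptotics to Donnelly \cite{D} and Br\"uning--Heintze \cite{BH}. Our contribution is the reduction of \eqref{eq:R} to the estimate for $\{s\le t\}$, together with the proof of that estimate. No result of \cite{R} is used.

\section{Compact group actions and the momentum map}\label{sec:setup}

Put $n=\dim M$ and $d=\dim\g$. We identify $T^\ast M$ with $TM$ by the metric and write $\eta=(x,\xi)$, so that $d\eta=d\xi\,dx$. Subspaces of $T_xM$ and of $\g$ carry their Euclidean measures; on the zero space this is the unit mass. For $X\in\g$, let $\widetilde X$ be the vector field, on $M$ or on $T^\ast M$, with flow $e^{-tX}$. The linear map
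\[
A_x:\g\to T_xM,\qquad A_xX=\widetilde X_x,
\]
has as kernel the Lie algebra $\g_x$ of the stabilizer $G_x$, and as image the tangent space to the orbit. Let $N_x$ be the orthogonal complement of the image. Then
\[
\psi(\eta,X)=J_X(\eta)=\eklm{\xi,A_xX},\qquad
\Omega=\J^{-1}(0)=\{(x,\xi):\xi\in N_x\}.
\]
If $\Theta$ is the Liouville form and $\omega=d\Theta$, one has $J_X=\Theta(\widetilde X)$ and $dJ_X=-\iota_{\widetilde X}\omega$. We shall use two standard facts, see \cite[Chapters IV and VI]{B} or \cite[Chapter 2]{DK}.

\smallskip
\noindent\emph{Slice theorem.} For $p\in M$ and small $\delta>0$, the map $[g,v]\mapsto g\cdot\exp_pv$ is an equivariant diffeomorphism from $G\times_{G_p}\{v\in N_p:|v|<\delta\}$ onto a neighborhood of $G\cdot p$. In particular, $\exp_pv$ has stabilizer $(G_p)_v$.

\smallskip
\noindent\emph{Principal orbit theorem.} There is a closed subgroup $H\subset G$ such that the set $M_\pr$ of points with stabilizer conjugate to $H$ is open and has a complement of measure zero. Every stabilizer contains a conjugate of $H$, and for $x\in M_\pr$ the group $G_x$ acts trivially on $N_x$.

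\smallskip
Thus $\Lambda=1$ exactly if $M=M_\pr$. For $x\in M_\pr$, the map $A_x$ has rank $\kappa=\dim G/H$. Denote its non-zero singular values by $s_1(x),\dots,s_\kappa(x)$, and set
\[
V(x)=s_1(x)\cdots s_\kappa(x),\qquad
s(x)=\min\{1,s_1(x),\dots,s_\kappa(x)\},\qquad
d\nu(x)=\frac{dx}{V(x)}.
\]
We regard $\nu$ as a measure on $M$ carried by $M_\pr$. Since $A_{gx}=g_\ast\circ A_x\circ\Ad(g^{-1})$, the singular values are constant along orbits. The letters $C,c$ stand for positive constants that may change from line to line.

\section{Asymptotics in a single fiber}\label{sec:fiber}

We begin with the integral over $T_xM\times\g$. What matters is that the constant below does not depend on $x$.

\begin{lemma}\label{lem:fiber}
Let $a\in\CT(T^\ast M\times\g)$. There is a constant $C$ such that for all $x\in M_\pr$ and $\mu>0$
\[
\left|\int_{T_xM}\int_\g e^{i\eklm{\xi,A_xX}/\mu}a\,dX\,d\xi
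-\frac{(2\pi\mu)^\kappa}{V(x)}\int_{N_x}\int_{\g_x}a\,dX\,d\xi\right|
\le\frac{C\mu^\kappa}{V(x)}\min\Big(1,\frac{\mu}{s(x)}\Big).
\]
\end{lemma}

\begin{proof}
For $y\in T_xM$ put $\hat a(y,X)=\int_{T_xM}e^{i\eklm{\xi,y}}a(x,\xi,X)\,d\xi$. Integration by parts in $\xi$ gives, uniformly in $x$,
\begin{equation}\label{eq:decay}
|\hat a(y,X)|+|\partial_X\hat a(y,X)|\le C(1+|y|)^{-n-2}(1+|X|)^{-d-1}.
\end{equation}
Let $E=A_x\g$, and let $A^{-1}:E\to\g_x^\perp$ be the inverse of the restriction of $A_x$. Its Jacobian is $1/V(x)$, and its norm is at most $1/s(x)$. Substituting $X=Z+\mu A^{-1}y$ with $Z\in\g_x$ and $y\in E$, we find that the first integral in the statement equals
\begin{equation}\label{eq:subst}
\int_\g\hat a(A_xX/\mu,X)\,dX
=\frac{\mu^\kappa}{V(x)}\int_E\int_{\g_x}\hat a(y,Z+\mu A^{-1}y)\,dZ\,dy.
\end{equation}
By Fourier inversion on $E$ we have $\int_E\hat a(y,Z)\,dy=(2\pi)^\kappa\int_{N_x}a(x,\xi,Z)\,d\xi$. Hence the second term in the statement is the right-hand side of \eqref{eq:subst} with the shift $W=\mu A^{-1}y$ omitted. As $W\perp Z$, one has $|Z+tW|\ge|Z|$ for all $t$, so that \eqref{eq:decay} and the mean value theorem yield
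\[
|\hat a(y,Z+W)-\hat a(y,Z)|\le C\min(1,|W|)\,(1+|y|)^{-n-2}(1+|Z|)^{-d-1}.
\]
Now use $\min(1,|W|)\le(1+|y|)\min(1,\mu/s(x))$, and integrate over $E\times\g_x$.
\end{proof}

\section{A volume estimate near the singular orbits}\label{sec:vol}

In order to integrate Lemma \ref{lem:fiber} over $M$, we have to bound the mass of the set where $s$ is small.

\begin{proposition}\label{prop:vol}
For every compact $K\subset M$ there is a constant $C$ such that
\[
\nu\big(K\cap\{s\le t\}\big)\le Ct\qquad\text{for all }t>0.
\]
In particular, taking $t=1$, one has $\nu(K)<\infty$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all compact connected groups at once. If $n=0$, then $V=s=1$ and the claim is clear. Let $n>0$. It is enough to prove the estimate for some neighborhood $U$ of a given point $p\in M$.

Put $N=N_p$, $m=\dim N$, and $\m=\g_p^\perp$. For $v\in N$, let $B_v:\g_p\to N$, $B_vZ=\frac d{dt}(e^{-tZ})_\ast v|_{t=0}$, be the infinitesimal action on the slice. The map
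\[
f(Y,v)=e^{-Y}\cdot\exp_pv,\qquad (Y,v)\in\m\times N,
\]
has invertible differential at the origin. For small $\delta\le1$ it is therefore a diffeomorphism from $\{|Y|<\delta,\ |v|<\delta\}$ onto a neighborhood $U$ of $p$, with $df$ and $(df)^{-1}$ bounded. Since $e^{-tZ}\cdot\exp_pv=\exp_p((e^{-tZ})_\ast v)$ for $Z\in\g_p$, we have on $\g=\m\oplus\g_p$
\[
A_{\exp_pv}=df_{(0,v)}\circ(\id_\m\oplus B_v).
\]
By the min-max principle, composition with an isomorphism $P$ multiplies the $j$-th largest singular value by a factor between $\|P^{-1}\|^{-1}$ and $\|P\|$. As singular values are constant along orbits, those of $A_{f(Y,v)}$ and of $\id_\m\oplus B_v$ agree up to factors that are bounded above and below on $U$.

If $B_v=0$ for all $v$, it follows that $V,s\ge c$ on $U\cap M_\pr$, and we are done. Otherwise $m\ge2$, because $B_v$ takes values in $v^\perp$. The unit sphere $S\subset N$ is then a compact connected manifold of dimension $m-1<n$. The identity component of $G_p$ acts on it isometrically, with infinitesimal action $B_\theta$ at $\theta\in S$. Let $k\le m-1$ be the dimension of its principal orbits, and let $S_\pr,V_S,s_S,\nu_S$ be the objects attached to this action in Section \ref{sec:setup}. Almost every $x\in U$ lies in $M_\pr$ and has the form $f(Y,r\theta)$ with $0<r<\delta$ and $\theta\in S_\pr$. For such $x$, the identity $B_{r\theta}=rB_\theta$ gives
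\[
V(x)\ge c\,r^kV_S(\theta),\qquad s(x)\ge c\,r\,s_S(\theta).
\]
Since $dx\le C\,r^{m-1}\,dr\,d\theta\,dY$, we obtain
\begin{equation}\label{eq:rec}
\nu\big(U\cap\{s\le t\}\big)\le C\int_0^1r^{m-1-k}\,\nu_S\Big(\Big\{s_S\le\frac t{cr}\Big\}\Big)\,dr.
\end{equation}
If $k\le m-2$, the induction hypothesis bounds this by $Ct\int_0^1r^{m-2-k}\,dr\le Ct$. If $k=m-1$, a principal orbit is open and closed in $S$, hence equal to $S$. Then $V_S$ and $s_S$ are positive constants, so the integrand in \eqref{eq:rec} is bounded and vanishes for $r>t/(c\,s_S)$. The integral is again at most $Ct$.
\end{proof}

\begin{corollary}\label{cor:log}
Let $K\subset M$ be compact. Then, as $\mu\to0^+$,
\[
\int_K\min\Big(1,\frac\mu s\Big)\,d\nu=O\big(\mu\,|\log\mu|^{\min(\Lambda-1,1)}\big).
\]
\end{corollary}

\begin{proof}
If $\Lambda=1$, then $s$ is continuous and positive on $K$, and the integral is $O(\mu)$. In general, we write $\min(1,\mu/s)=\mu\int_{\max(\mu,s)}^\infty t^{-2}\,dt$. For $\mu<1$, Fubini's theorem and Proposition \ref{prop:vol} show that the integral equals
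\[
\mu\int_\mu^\infty\nu\big(K\cap\{s\le t\}\big)\frac{dt}{t^2}\le C\mu\int_\mu^1\frac{dt}t+\mu\,\nu(K).\qedhere
\]
\end{proof}

\section{Phase analysis. The regular part of the critical set}\label{sec:crit}

We next relate the measure appearing in Lemma \ref{lem:fiber} to the Hessian of $\psi$. Because $\partial_X\psi=\J$ and $dJ_X=-\iota_{\widetilde X}\omega$, the critical set of $\psi$ is $\Ccal=\{(\eta,X):\eta\in\Omega,\ X\in\g_\eta\}$. The principal stratum of $\Omega$ and the regular part of $\Ccal$ are
\[
\Reg\Omega=\{\eta\in\Omega:G_\eta\text{ is conjugate to }H\},\qquad
\Reg\Ccal=\{(\eta,X)\in\Ccal:\eta\in\Reg\Omega\}.
\]
These sets may contain points lying over singular orbits of $M$. Let $\Omega_\pr$ and $\Ccal_\pr$ be the parts of $\Omega$ and $\Ccal$ that lie over $M_\pr$. We equip $T^\ast M$ with a $G$-invariant metric compatible with $\omega$, such as the Sasaki metric; its volume density is $d\eta$. The induced measures on submanifolds are written $d(\Reg\Omega)$ and $d(\Reg\Ccal)$, and $\Hess_N\psi$ denotes the restriction of the Hessian to the normal space of $\Reg\Ccal$.

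\begin{lemma}\label{lem:crit}
The sets $\Reg\Omega$ and $\Reg\Ccal$ are submanifolds of codimensions $\kappa$ and $2\kappa$, and $\Hess_N\psi$ is non-degenerate. They contain $\Omega_\pr$ and $\Ccal_\pr$, respectively, as open subsets of full measure. The set $\Ccal_\pr$ is the vector bundle over $M_\pr$ with fibers $N_x\times\g_x$, and on it
\begin{equation}\label{eq:density}
\frac{d(\Reg\Ccal)}{|\det\Hess_N\psi|^{1/2}}=dX\,d\xi\,d\nu(x).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in M_\pr$ and $\xi\in N_x$ one has $G_{(x,\xi)}=G_x$ by the principal orbit theorem. So $\Omega_\pr\subset\Reg\Omega$, and $\Ccal_\pr$ has the stated fibers. As $A_x$ has constant rank on $M_\pr$, there are local smooth orthonormal frames adapted to $T_xM=A_x\g\oplus N_x$ and $\g=\g_x^\perp\oplus\g_x$. In the resulting coordinates $\xi=(u,u')$ and $X=(w,w')$,
\begin{equation}\label{eq:coord}
\psi=\eklm{u,Q(x)w},\qquad|\det Q(x)|=V(x),\qquad d\eta\,dX=dx\,du\,du'\,dw\,dw',
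\end{equation}
with a smooth $\kappa\times\kappa$ matrix $Q$. Thus $\Omega_\pr=\{u=0\}$ and $\Ccal_\pr=\{u=w=0\}$. The Hessian in the transversal variables $(u,w)$ is $\left(\begin{smallmatrix}0&Q\\Q^T&0\end{smallmatrix}\right)$, whose determinant has modulus $V(x)^2$. The left-hand side of \eqref{eq:density} is the quotient of $d\eta\,dX$ by the density that the Hessian defines on the normal bundle, so it can be computed in any coordinates. By \eqref{eq:coord} it equals $dx\,du'\,dw'/V(x)$, which is \eqref{eq:density}.

To reach the remaining points, we use the local geodesic flow $\varphi_t$ on $T^\ast M$. It commutes with $G$. It also preserves $\J$, since the inner product of a Killing field with the velocity of a geodesic is constant. Hence $\varphi_t$ preserves $\Reg\Omega$, while $\varphi_t\times\id$ preserves $\psi$ and $\Reg\Ccal$. Let $\eta=(p,\xi)\in\Reg\Omega$. For small $t\neq0$, the base point $\exp_p(t\xi)$ of $\varphi_t(\eta)$ has stabilizer $(G_p)_\xi=G_\eta$ by the slice theorem, so that
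\begin{equation}\label{eq:flow}
\varphi_t(\eta)\in\Omega_\pr\qquad\text{for all small }t\neq0.
\end{equation}
Smoothness and non-degeneracy therefore carry over from $\Omega_\pr$ and $\Ccal_\pr$ to $\Reg\Omega$ and $\Reg\Ccal$. Moreover, \eqref{eq:flow} shows that the flow has no stationary point on the closed subset $\Reg\Omega\setminus\Omega_\pr$ of $\Reg\Omega$, and that each trajectory meets this subset at a discrete set of times. By Fubini's theorem in a flow box, the subset has measure zero. The same argument applies to $\Reg\Ccal\setminus\Ccal_\pr$.
\end{proof}

\section{Statement and proof of the main result}

Putting the preceding sections together, we obtain the following theorem. It contains \cite[Theorem 6]{R}, and the action need not be effective.

\begin{theorem}\label{thm:main}
Let a compact connected Lie group $G$ act isometrically on a connected Riemannian manifold $M$. Let $\kappa$ be the dimension of a principal orbit, and $\Lambda$ the largest number of elements in a chain of isotropy types. For every $a\in\CT(T^\ast M\times\g)$, the integral \eqref{eq:I} satisfies
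\[
I(\mu)=(2\pi\mu)^\kappa L_0+O\big(\mu^{\kappa+1}|\log\mu|^{\min(\Lambda-1,1)}\big),\qquad\mu\to0^+,
\]
where
\begin{equation}\label{eq:L0}
L_0=\int_{\Reg\Ccal}\frac{a(\eta,X)}{|\det\Hess_N\psi(\eta,X)|^{1/2}}\,d(\Reg\Ccal)(\eta,X)
=\int_{M_\pr}\int_{N_x}\int_{\g_x}a\,dX\,d\xi\,\frac{dx}{V(x)}.
\end{equation}
Both integrals converge absolutely.
\end{theorem}

\begin{proof}
Let $K$ be the projection of $\supp a$ to $M$. The function $x\mapsto\int_{N_x}\int_{\g_x}|a|\,dX\,d\xi$ is bounded on $M_\pr$ and vanishes outside $K$, and $\nu(K)<\infty$ by Proposition \ref{prop:vol}. So the second integral in \eqref{eq:L0} converges absolutely. By Lemma \ref{lem:crit} the first one does too, and has the same value. Since $M\setminus M_\pr$ has measure zero, integrating Lemma \ref{lem:fiber} over $K\cap M_\pr$ gives
\[
|I(\mu)-(2\pi\mu)^\kappa L_0|\le C\mu^\kappa\int_K\min\Big(1,\frac\mu s\Big)\,d\nu,
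\]
and Corollary \ref{cor:log} completes the proof.
\end{proof}

\begin{remark}
The proof applies unchanged if $a$ is supported over a compact subset of $M$ and is a Schwartz function of $(\xi,X)$, uniformly in $x$. This includes the amplitudes $b(\eta)\hat\phi(X)$ with $b\in\CT(T^\ast M)$ and $\phi\in\CT(\g^\ast)$, which occur in equivariant cohomology.
\end{remark}

The leading coefficient can also be expressed through the volumes of the orbits $\Ocal_\eta=G\cdot\eta$ in $T^\ast M$, as in \cite[Proposition 7]{R}. The volumes of $G$ and its subgroups are those given by the inner product on $\g$.

\begin{proposition}\label{prop:L0}
One has
\[
L_0=\frac{\vol G}{\vol H}\int_{\Reg\Omega}\left[\int_{\g_\eta}a(\eta,X)\,dX\right]\frac{d(\Reg\Omega)(\eta)}{\vol\Ocal_\eta}.
\]
\end{proposition}

\begin{proof}
Fix $\eta=(x,\xi)\in\Omega_\pr$. Let $X_1,\dots,X_\kappa$ be the orthonormal basis of $\g_x^\perp=\g_\eta^\perp$ used at $x$ in \eqref{eq:coord}, and put $\gamma=dJ_{X_1}\wedge\dots\wedge dJ_{X_\kappa}$. Since $u=0$ at $\eta$, we have $\gamma=\det Q(x)\,du_1\wedge\dots\wedge du_\kappa$ there. Computing the quotient of $d\eta$ by $|\gamma|$ first in coordinates and then with the metric, we get $d\xi\,d\nu=d(\Reg\Omega)/\|\gamma\|$ at $\eta$. As $dJ_X=-\iota_{\widetilde X}\omega$ and the metric is compatible with $\omega$, the norm $\|\gamma\|$ equals $\|\widetilde X_1\wedge\dots\wedge\widetilde X_\kappa\|_\eta$. This is the constant Jacobian of the orbit map $G/G_\eta\to\Ocal_\eta$, so $\|\gamma\|=\vol\Ocal_\eta\cdot\vol H/\vol G$. The claim follows from \eqref{eq:L0} and Lemma \ref{lem:crit}.
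\end{proof}

\section{The residue formula for ${\bf X}=T^\ast M$}\label{sec:res}

We close with the application made in \cite{R}. Suppose that $\kappa=d\ge1$, so that $H$ is finite. Write $D=d-\iota_{\widetilde X}$ for the equivariant differential. Let $\varrho=\alpha+D\beta$, where $\alpha$ is a closed basic form and $\beta$ an equivariant form on $T^\ast M$, both of compact support. Define $b\in\CT(T^\ast M)$ by $(e^{-i\omega}\alpha)_{[2n]}=b\,d\eta$. The integral over the reduced space considered in \cite[Corollary 3 and Theorem 7]{R} is
\[
\int_{\Reg{\bf X}_{red}}\widetilde{\mathcal K}(e^{-i\omega}\alpha)
=\int_{\Reg\Omega}b(\eta)\,\frac{d(\Reg\Omega)(\eta)}{\vol\Ocal_\eta}.
\]

Let $T\subset G$ be a maximal torus with Lie algebra $\tf$, $W$ the Weyl group, and $\Phi$ the product of the positive roots. Let $F$ run through the finitely many components of the fixed point set of $T$ in $T^\ast M$ that meet the support of $\varrho$. With $\chi_{NF}$ the equivariant Euler form of the normal bundle of $F$, put
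\[
u_F(Y)=(-2\pi)^{\operatorname{rk}NF/2}\,e^{iJ_Y(F)}\int_F\frac{e^{-i\omega}\varrho(Y)}{\chi_{NF}(Y)},\qquad Y\in\tf.
\]
These functions are rational, because $J_Y$ vanishes on $F$. The localization formula of Berline and Vergne \cite[Theorem 7.13]{BGV} states that, if $Y$ generates a dense subgroup of $T$,
\begin{equation}\label{eq:BV}
L_\varrho(Y)=\sum_Fu_F(Y),\qquad\text{where}\quad L_\varrho(X)=\int_{T^\ast M}e^{i(J_X-\omega)}\varrho(X).
\end{equation}
To apply the version for closed manifolds, one passes to the double of an invariant compact domain with smooth boundary whose interior contains the support of $\varrho$.

Fix $Z\in\tf$ at which no weight of the bundles $NF$ vanishes, and let $U_F$ be $e^{\eklm{\cdot,Z}}$ times the Fourier transform of $(\Phi^2u_F)(\cdot+iZ)$. Away from finitely many hyperplanes, $U_F$ is locally a polynomial \cite[Proposition 3.6]{JK}. The residue is defined, for generic $\varsigma\in\tf^\ast$, by
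\[
\Res\Big(\Phi^2\sum_Fu_F\Big)=\sum_F\lim_{t\to0^+}U_F(t\varsigma).
\]

\begin{theorem}
Under the above assumptions, and for every choice of $Z$ and $\varsigma$,
\[
(2\pi)^d\int_{\Reg{\bf X}_{red}}\widetilde{\mathcal K}(e^{-i\omega}\alpha)
=\frac{|H|}{|W|\vol T}\Res\Big(\Phi^2\sum_Fu_F\Big).
\]
In fact, both sides are zero.
\end{theorem}

\begin{proof}
We have $J_X-\omega=-D\Theta(X)$. Hence $e^{i(J_X-\omega)}=1+D\big(\Theta\,h(D\Theta)\big)$, where $h$ is the entire function $(e^{-iz}-1)/z$. By Stokes' theorem, $D$ of a compactly supported form has integral zero. Discarding first $D\beta$ and then the exact part of the exponential, we obtain
\[
L_\varrho(X)=\int_{T^\ast M}e^{iJ_X}\,b\,d\eta=\int_{T^\ast M}\alpha_{[2n]}.
\]
The top-degree form $\alpha_{[2n]}$ is annihilated by every $\iota_{\widetilde X}$. At each point of the dense set $T^\ast M_\pr$ some $\widetilde X$ is non-zero, so $\alpha_{[2n]}=0$. Thus $L_\varrho$ vanishes identically.

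By \eqref{eq:BV}, the rational function $\sum_Fu_F$ is zero. Therefore $\sum_FU_F=0$, and the residue vanishes. On the other hand, take $a(\eta,X)=b(\eta)\chi(X)$ with $\chi\in\CT(\g)$ and $\chi(0)=1$. Then $I(\mu)=\int_\g L_\varrho(X/\mu)\chi(X)\,dX=0$ for all $\mu$, and Theorem \ref{thm:main} gives $L_0=0$. Since $\g_\eta=\{0\}$ on $\Reg\Omega$, Proposition \ref{prop:L0} identifies $L_0$ with a non-zero multiple of the left-hand side.
\end{proof}

For the trivial group, the formula holds by definition, both sides being $\int_{T^\ast M}e^{-i\omega}\alpha$.

\begin{thebibliography}{99}

\bibitem{BGV} N. Berline, E. Getzler, and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{B} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BH} J. Br\"uning and E. Heintze, \emph{Representations of compact Lie groups and elliptic operators}, Invent. Math. \textbf{50} (1978/79), 169--203.

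\bibitem{CR} R. Cassanas and P. Ramacher, \emph{Reduced Weyl asymptotics for pseudodifferential operators on bounded domains II. The compact group case}, J. Funct. Anal. \textbf{256} (2009), 91--128.

\bibitem{D} H. Donnelly, \emph{$G$-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles}, Math. Ann. \textbf{237} (1978), 23--40.

\bibitem{DK} J. J. Duistermaat and J. A. C. Kolk, \emph{Lie groups}, Springer, 2000.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{JKKW} L. C. Jeffrey, Y.-H. Kiem, F. Kirwan, and J. Woolf, \emph{Cohomology pairings on singular quotients in geometric invariant theory}, Transform. Groups \textbf{8} (2003), 217--259.

\bibitem{JK} L. C. Jeffrey and F. C. Kirwan, \emph{Localization for nonabelian group actions}, Topology \textbf{34} (1995), 291--327.

\bibitem{KR} B. K\"uster and P. Ramacher, \emph{Asymptotic expansion of generalized Witten integrals for Hamiltonian circle actions}, arXiv:1910.04752.

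\bibitem{R2} P. Ramacher, \emph{Singular equivariant asymptotics and Weyl's law}, arXiv:1001.1515.

\bibitem{R} P. Ramacher, \emph{Singular equivariant asymptotics and the momentum map. Residue formulae in equivariant cohomology}, arXiv:1310.1687. Statement numbers refer to the version of October 2013.

\bibitem{W} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. \textbf{9} (1992), 303--368.

\end{thebibliography}

\end{document}
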